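# The optimal mixing rate for variational estimation of the intensity of a spatial point process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the variational estimator of Coeurjolly and Møller for a point process on $\mathbb R^d$ with log-linear intensity. When the counts have bounded moments of order $2+\delta$, existing central limit theorems ask the strong mixing coefficient $\alpha(m)$ to decay with exponent $d(2+\delta)/\delta$. We show that the right exponent is $d(1+\delta)/\delta$. The estimator is asymptotically normal at the usual rate if $\sum_m m^{d(1+\delta)/\delta-1}\alpha(m)<\infty$. For every rate of decay that violates this condition, the conclusion fails for some stationary Poisson cluster process. The result holds for all $d\ge1$, all real $\delta>0$ and general windows. We also give an integral-free variance estimator, and we identify a boundary bias that is missing from the original theorem.

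## 1. Introduction

The effect of covariates on a spatial point process $\mathbf X$ is commonly modelled by an intensity function

$$\rho(u)=\exp\bigl(\beta+\theta^\top z(u)\bigr),\qquad u\in\mathbb R^d,\tag{1.1}$$

where $z$ is a $p$-dimensional covariate function. Composite likelihood (Waagepetersen [17]) and quasi-likelihood (Guan, Jalilian and Waagepetersen [10]) estimate the parameters by iteration and numerical integration. Following an idea developed for Gibbs processes by Baddeley and Dereudre [1], Coeurjolly and Møller [5] obtained a closed-form variational estimator of $\theta$ that needs neither.

Their main result [5, Theorem 3.5] asserts strong consistency and asymptotic normality when $d\ge2$ and the windows are dilations of a convex body. It assumes bounded product densities up to an integer order $2+\delta$, and a mixing coefficient of order $m^{-\nu}$ with $\nu>d(2+\delta)/\delta$.

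This exponent comes from the limit theory for mixing random fields; see Bolthausen [3], Guyon [11] and Karácsony [14]. It also appears in the point process results of Waagepetersen and Guan [18] and Biscio and Waagepetersen [2], and in the space-time theorem of Jalilian, Poinas, Xu and Waagepetersen [12]. Dedecker [6] and Jenish and Prucha [13] have refined summability conditions, with the same critical exponent. For associated processes, Poinas, Delyon and Lavancier [15] impose this exponent on the decay of the pair correlations instead. For sequences of random variables the exponent cannot be lowered (Doukhan, Massart and Rio [8]).

We show that for point processes it can be lowered, with the same mixing coefficient, and we find the exact condition:

$$\sum_{m\ge1}m^{d(1+\delta)/\delta-1}\alpha(m)<\infty.\tag{1.2}$$

For a planar process with bounded third order product density, $\nu>6$ is thus replaced by $\nu>4$. Theorem 3.1 shows that (1.2) is sufficient, and Theorem 3.2 shows that no weaker condition on the rate is. Theorem 3.1 also covers $d=1$, non-integer $\delta$ and non-convex windows. It corrects [5, Theorem 3.5(c)], which is false in general for test functions that do not vanish outside the window.

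The gain comes from thinning. The mixing coefficient of a point process restricts the Lebesgue measure of a set but not its shape. A cell containing $H$ points can still be detected after thinning with retention probability $1/H$, and $H$ thinned cells can be observed through a set of measure one. So one application of the mixing condition controls $H$ crowded cells at once, which is worth one moment.

The resulting central limit theorem, Proposition 3.3, applies to all local statistics dominated by counts. Its proof combines this observation with Bolthausen's version of Stein's method [3] and a telescoping argument as in Dedecker [6]. When moments of all orders are bounded, the old and new conditions both hold for every $\nu>d$, so the gain in the exponent concerns heavy-tailed counts. We do not address the efficient choice of test function.

Section 2 fixes the notation. Section 3 defines the estimator and states the results. Section 4 gives two examples that explain the centring and the normalization. Appendix A proves the limit theorems, and Appendix B proves the converse.

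## 2. Preliminaries

We write $|\cdot|$ for Lebesgue measure, cardinality or the maximum norm, according to the argument, and $\|\cdot\|$ for the Euclidean norm. The relation $a\lesssim b$ means that $a\le Cb$ for a constant $C$. For a continuously differentiable function $h$ we put $\operatorname{div}h=\sum_{l=1}^d\partial h/\partial u_l$, taken componentwise when $h$ is vector valued.

The process $\mathbf X$ is a random locally finite subset of $\mathbb R^d$. Let $N(\Lambda)=|\mathbf X\cap\Lambda|$, and let $\mathcal F(\Lambda)$ be the $\sigma$-algebra generated by $\mathbf X\cap\Lambda$. For $m\ge1$, let $\alpha(m)$ be the coefficient $\alpha_{2,\infty}(m)$ of [5], that is,

$$\alpha(m)=\sup|P(E\cap F)-P(E)P(F)|.$$

The supremum is over $E\in\mathcal F(\Lambda_1)$, $F\in\mathcal F(\Lambda_2)$ and Borel sets $\Lambda_1,\Lambda_2$ at distance at least $m$ with $|\Lambda_1|\le2$. For such sets, and complex variables $U_1,U_2$ measurable with respect to $\mathcal F(\Lambda_1),\mathcal F(\Lambda_2)$, we have (Doukhan [7, Section 1.2])

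$$|\operatorname{Cov}(U_1,U_2)|\lesssim\alpha(m)\|U_1\|_\infty\|U_2\|_\infty,\qquad|\operatorname{Cov}(U_1,U_2)|\lesssim\alpha(m)^{\delta/(2+\delta)}\|U_1\|_{2+\delta}\|U_2\|_{2+\delta}.\tag{2.1}$$

Let $\mathbb L=\frac12\mathbb Z^d$. For $i\in\mathbb L$, put $C_i=i+[-\frac12,\frac12)^d$, $N_i=N(C_i)$ and

$$\chi_i(u)=\mathbf 1(u\in C_i)\prod_{l=1}^d\cos^2\bigl(\pi(u_l-i_l)\bigr).$$

The functions $\chi_i$ are continuously differentiable and sum to one. The cubes $C_i$ and $C_j$ are at distance at least $|i-j|-1$. Accordingly we put $\bar\alpha(t)=\alpha(t-1)$ for $t\ge2$, and $\bar\alpha(t)=1$ for $t<2$.

## 3. The variational estimator

### 3.1. Basic identities

Assume (1.1). For a continuously differentiable $h:\mathbb R^d\to\mathbb R^p$, define

$$\mathcal D_\theta h=h\,(\operatorname{div}z)^\top\theta+\operatorname{div}h=\rho^{-1}\operatorname{div}(\rho h).$$

For compact $W$, Campbell's theorem gives

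$$\mathrm E\sum_{u\in\mathbf X\cap W}\mathcal D_\theta h(u)=\int_W\operatorname{div}(\rho h)\,\mathrm du.\tag{3.1}$$

The integral is zero if $h$ vanishes outside $W$. This is the variational identity of [5].

### 3.2. The estimator and its variance

Let $W_n$ be compact windows and let $k:\mathbb R^d\to\mathbb R^p$ be fixed. As in [5], the test functions are

- **(A)** $h^{(n)}=k$, or
- **(B)** $h^{(n)}=\eta_{W_n}k$.

Here $\eta_W$ is the convolution of the indicator of the eroded window $W_{\ominus\varepsilon}$ with a fixed smooth probability density supported by the centred ball of radius $\varepsilon>0$. Thus $0\le\eta_W\le1$, $\eta_W=0$ outside $W$, $\eta_W=1$ on $W_{\ominus2\varepsilon}$, and $\operatorname{div}\eta_W$ is bounded uniformly in $W$.

The estimator is $\widehat\theta_n=-A_n^{-1}b_n$, where

$$A_n=\sum_{u\in\mathbf X\cap W_n}h^{(n)}(u)\operatorname{div}z(u)^\top,\qquad b_n=\sum_{u\in\mathbf X\cap W_n}\operatorname{div}h^{(n)}(u).$$

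We set $\widehat\theta_n=0$ when $A_n$ is singular. Define

$$S_n=\mathrm EA_n,\qquad\Sigma_n=\operatorname{Var}(A_n\theta+b_n),\qquad B_n=\mathrm E(A_n\theta+b_n)=\int_{W_n}\operatorname{div}(\rho h^{(n)})\,\mathrm du.$$

The matrices $S_n$ and $\Sigma_n$ are those of [5]. The vector $B_n$ is a boundary term, and it is zero in case (B).

Let $I_n=\{i\in\mathbb L:C_i\cap W_n\ne\varnothing\}$. Then $A_n\theta+b_n=\sum_{i\in I_n}Y_{n,i}(\theta)$, where

$$Y_{n,i}(\theta)=\sum_{u\in\mathbf X\cap W_n}\mathcal D_\theta(\chi_ih^{(n)})(u).$$

By (3.1), $Y_{n,i}(\theta)$ has mean zero in case (B), and also in case (A) if $C_i\subset W_n$.

Choose $R_n\to\infty$ with $\log R_n=o(\log|W_n|)$, for instance $R_n=\log|W_n|$. With sums over $i,j\in I_n$, put

$$\Gamma_n=\sum_{|i-j|\le R_n}\operatorname{Cov}\bigl(Y_{n,i}(\theta),Y_{n,j}(\theta)\bigr),\qquad\widehat\Gamma_n=\sum_{|i-j|\le R_n}Y_{n,i}(\widehat\theta_n)Y_{n,j}(\widehat\theta_n)^\top.$$

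Variance estimators with truncated lags are standard; see Coeurjolly and Guan [4]. In case (B) the partition of unity centres each term, so that $\widehat\Gamma_n$ needs no integrals and no estimate of $\beta$.

### 3.3. Asymptotic results

#### 3.3.1. Conditions

Let $d\ge1$, and let $\delta>0$ be real.

- **(i)** $|W_n|\to\infty$, and for every $t>0$ the set of points within distance $t$ of $\partial W_n$ has measure $o(|W_n|)$.
- **(ii)** $z$ and $k$ are continuously differentiable, and $z$, $k$, $\operatorname{div}z$ and $\operatorname{div}k$ are bounded.
- **(iii)** The smallest singular value of $S_n/|W_n|$ has a positive lower limit.
- **(iv)** $\sup_i\mathrm EN_i^{2+\delta}<\infty$.
- **(v)** $\sum_{m\ge1}m^{d(1+\delta)/\delta-1}\alpha(m)<\infty$.
- **(vi)** The smallest eigenvalue of $\Gamma_n/|W_n|$ has a positive lower limit.

#### 3.3.2. Discussion of the conditions

Each of (i)–(v) follows from the condition with the same number in [5]. In particular, (iv) holds when $\delta$ is an integer and the product densities of orders up to $2+\delta$ are bounded.

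Under the assumptions of [5], Theorem 3.1(c) below gives $\Gamma_n-\Sigma_n=o(|W_n|)$, so that (vi) coincides with the last condition there. Condition (vi) is used only to invert the covariance matrix.

The pair correlation function is called translation invariant if the second order product density has the form $\rho(u)\rho(v)g(u-v)$. This holds for the Poisson, log-Gaussian Cox and Neyman–Scott models considered in [5].

#### 3.3.3. Main results

**Theorem 3.1.** *Assume* (i)–(iv).

(a) *Suppose that the windows increase and that $\sum_m m^{-1}\alpha(m)^{\delta/(2+\delta)}<\infty$, which is weaker than* (v). *Then, almost surely, $A_n$ is invertible for all large $n$ and $\widehat\theta_n\to\theta$.*

*For the remaining statements assume also* (v).

(b) *The matrix $A_n$ is invertible with probability tending to one, and $\Gamma_n=O(|W_n|)$. With $Z_n=S_n(\widehat\theta_n-\theta)+B_n$, we have for every $t\in\mathbb R^p$*

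$$\mathrm E\exp\Bigl(\frac{\mathrm i\,t^\top Z_n}{|W_n|^{1/2}}\Bigr)-\exp\Bigl(-\frac{t^\top\Gamma_nt}{2|W_n|}\Bigr)\to0.$$

*Under* (vi), *therefore,*

$$\Gamma_n^{-1/2}\bigl\{S_n(\widehat\theta_n-\theta)+B_n\bigr\}\xrightarrow{d}\mathcal N(0,I_p).\tag{3.2}$$

(c) *If the pair correlation function is translation invariant, or if $\sum_m m^{d-1}\alpha(m)^{\delta/(2+\delta)}<\infty$, then $\Gamma_n-\Sigma_n=o(|W_n|)$. In these cases $\Gamma_n$ may be replaced by $\Sigma_n$.*

(d) *In case* (B), *$\widehat\Gamma_n-\Gamma_n=o_P(|W_n|)$. Under* (vi),

$$\widehat\Gamma_n^{-1/2}A_n(\widehat\theta_n-\theta)\xrightarrow{d}\mathcal N(0,I_p).$$

The term $B_n$ can be dropped from (3.2) if and only if $B_n=o(|W_n|^{1/2})$.

For the converse we use the model

$$p=1,\qquad z(u)=\sin u_1,\qquad k=\operatorname{div}z,\qquad\theta=0,\qquad W_n=[-n,n]^d,\qquad\text{case (B)}.\tag{3.3}$$

It satisfies (i)–(iii), with $S_n\sim\rho|W_n|/2$.

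**Theorem 3.2.** *Let $d\ge1$, $\delta>0$ and $\nu=d(1+\delta)/\delta$. Let $a(m)$ be a non-increasing sequence tending to zero with $\sum_m m^{\nu-1}a(m)=\infty$.*

(a) *There is a stationary Poisson cluster process that satisfies* (iv), *has bounded product densities of all orders up to $2+\delta$, and has $\alpha(m)\le a(m)$ for all $m$, such that in model* (3.3)

$$|W_n|^{1/2}\,|\widehat\theta_n-\theta|\to\infty\quad\text{in probability}.$$

(b) *If $\limsup_m m^\nu a(m)=\infty$, there is a process with the same moment and mixing properties for which no deterministic centring and scaling of $\widehat\theta_n$ converges in law to $\mathcal N(0,1)$.*

Hence a bound $\alpha\le a$ guarantees Theorem 3.1(b) under (i)–(iv) if and only if $\sum_m m^{\nu-1}a(m)<\infty$.

Theorem 3.1 rests on the following result, which does not involve (1.1). An *array* is a finite set $I\subset\mathbb L$ together with real $\mathcal F(C_i)$-measurable variables $Y_i$, $i\in I$, such that $|Y_i|\le N_i$.

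**Proposition 3.3.** *Assume* (iv) *and* (v). *Consider any sequence of arrays with $V=|I|\to\infty$, and numbers $R\to\infty$ with $\log R=o(\log V)$. Put $\sigma^2=V^{-1}\sum_{|i-j|\le R}\operatorname{Cov}(Y_i,Y_j)$. Then:*

(I) *$\sigma^2$ is bounded, and $\displaystyle\lim_{M\to\infty}\limsup\,V^{-1}\sum_{M<|i-j|\le R}|\operatorname{Cov}(Y_i,Y_j)|=0$.*

(II) *$\mathrm E\exp\bigl(\mathrm itV^{-1/2}\sum_i(Y_i-\mathrm EY_i)\bigr)-\exp(-t^2\sigma^2/2)\to0$ for every real $t$.*

(III) *$V^{-1}\sum_{|i-j|\le R}(Y_iY_j-\mathrm EY_iY_j)\to0$ in $L^1$.*

## 4. Examples

### 4.1. The boundary term cannot be omitted

Let $\mathbf X$ be a Poisson process of unit intensity. Take $z$, $k$ and $\theta$ as in (3.3), but use case (A) and the windows $W_n=n([-\pi,2\pi]\times[-1,1]^{d-1})$. For $d\ge2$ all the conditions of [5] hold, and $S_n=\Sigma_n=|W_n|/2$. For odd $n$,

$$B_n=-\int_{W_n}\sin u_1\,\mathrm du=2(2n)^{d-1}.$$

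Thus $\Sigma_n^{-1/2}B_n$ is of exact order $n^{d/2-1}$ along odd $n$. By Theorem 3.1, $\Sigma_n^{-1/2}S_n(\widehat\theta_n-\theta)$ has a non-vanishing bias when $d=2$ and is not tight when $d\ge3$.

This contradicts [5, Theorem 3.5(c)] in case (A). The proof of [5, Lemma A.3(III)] controls the variance of the boundary contribution but not its mean. In case (B), the statement in [5] is correct and is contained in Theorem 3.1.

### 4.2. The matrix $\Gamma_n$ cannot always be replaced by $\Sigma_n$

Consider model (3.3) and put $\mu=d(2+\delta)/\delta$. For $j\ge1$, let

$$L_j=2\pi2^j,\qquad K_j=[L_j,2L_j)\times[0,L_j)^{d-1},\qquad p_j=L_j^{-\mu},\qquad H_j=p_j^{-1/(2+\delta)}.$$

Let $\zeta_j$ be independent Bernoulli variables with means $p_j$, and let $\mathbf X$ be the Cox process driven by

$$\Lambda(u)=1+\tfrac12(1+\sin u_1)\sum_j(\zeta_j-p_j)H_j\mathbf 1(u\in K_j)\ge0.$$

The intensity is one and $\mathrm E\Lambda(u)^{2+\delta}$ is bounded. Given that $\zeta_j=0$ for all cubes $K_j$ of diameter at least $m$, the restrictions of $\mathbf X$ to two sets at distance at least $m$ are independent. Hence $\alpha(m)\lesssim m^{-\mu}$, and (v) holds.

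Since $p_jH_j^2=L_j^{-d}$, we have $\operatorname{Var}\Lambda(u)\lesssim(1+|u|)^{-d}$. Therefore

$$\Gamma_n=\int(\operatorname{div}h^{(n)})^2\,\mathrm du+O(R_n^d\log n)\sim|W_n|/2.$$

On the other hand, for $n=\lceil2L_j+2\varepsilon\rceil$,

$$\Sigma_n\ge\int(\operatorname{div}h^{(n)})^2\,\mathrm du+p_j(1-p_j)H_j^2L_j^{2d}/16.$$

The last term is of exact order $|W_n|$. So (3.2) holds, but it fails with $\Sigma_n$ in place of $\Gamma_n$.

The classical exponent $d(2+\delta)/\delta$ is thus the threshold for normalizing by the exact variance in general. The exact variance can be inflated by events too rare to affect the limit law.

## Appendix A: Proofs

Put $r=2+\delta$, $q=(1+\delta)/\delta$ and $s=\lceil r\rceil$. Condition (v) and the monotonicity of $\alpha$ give

$$\sum_{v\in\mathbb L}|v|^{d/\delta}\bar\alpha(|v|)<\infty,\qquad\bar\alpha(t)\lesssim t^{-dq},\qquad\sum_{|v|^d>t}\bar\alpha(|v|)\lesssim t^{-1/\delta}.\tag{A.1}$$

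### A.1. Thinning

**Lemma A.1.** *Let $H$ be a positive integer and let $\mathbf X'$ be an independent thinning of $\mathbf X$ with retention probability $1/H$. Let $\Lambda$ be a union of at most $H$ cubes $C_j$, and let $\Lambda'$ be a bounded Borel set at distance at least $m\ge1$ from $\Lambda$. If the event $E$ is determined by $\mathbf X'\cap\Lambda$ and the event $F$ by $(\mathbf X\cap\Lambda',\mathbf X'\cap\Lambda')$, then*

$$|P(E\cap F)-P(E)P(F)|\le\alpha(m).$$

**Proof.** Partition $\mathbb R^d$ into dyadic cells of side $2^{-l}$, with $l$ large. Cut each cell into $H$ slabs of equal volume. In each cell choose one slab uniformly, independently between cells and of $\mathbf X$. Let $\Xi_l$ be the union of the chosen slabs. Then $|\Xi_l\cap\Lambda|=|\Lambda|/H\le1$.

Define $E_l$ and $F_l$ by substituting $\mathbf X\cap\Xi_l$ for $\mathbf X'$. For fixed $\Xi_l$ these events lie in $\mathcal F(\Xi_l\cap\Lambda)$ and $\mathcal F(\Lambda')$, so

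$$|P(E_l\cap F_l\mid\Xi_l)-P(E_l\mid\Xi_l)P(F_l\mid\Xi_l)|\le\alpha(m).$$

No cell meets both $\Lambda$ and $\Lambda'$, so the two factors of the product are independent. Taking expectations gives $|P(E_l\cap F_l)-P(E_l)P(F_l)|\le\alpha(m)$.

With probability tending to one as $l\to\infty$, no cell contains two points of $\mathbf X\cap(\Lambda\cup\Lambda')$. On this event, $\mathbf X\cap\Xi_l$ and $\mathbf X'$ have the same conditional law on $\Lambda\cup\Lambda'$ given $\mathbf X$. Let $l\to\infty$. ∎

A direct use of the mixing condition would give $\bar\alpha(|v|)$ as the first term in the next bound. The extra factor $1/H$ is what lowers the exponent.

**Lemma A.2.** *Assume* (iv) *and* (v), *and fix an integer $J\ge1$. Let $H\ge s$ be an integer, $1\le H'\le H$ and $v\in\mathbb L$. If $I\subset\mathbb L$ has cardinality $V\ge H(2|v|+2)^d$, then*

$$\frac1V\sum_{j\in I}P(N_j\ge H,\ N_{j+v}\ge H')\lesssim\frac{\bar\alpha(|v|)}H+H^{1-r}H'^{-r}+\Bigl(\frac HV\Bigr)^q+H^{-J}.$$

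**Proof.** Let $\Delta=(V/H)^{1/d}\ge2|v|+2$. Split $I$ according to the residues of the coordinates modulo $\lceil\Delta\rceil$. This gives $O(V/H)$ classes. Cut each class into groups of size $H$ and at most one smaller group. We obtain $O(V/H)$ groups, each with at most $H$ elements at mutual distance at least $\Delta$.

Let $\mathbf X'$ be as in Lemma A.1, and put

$$E_j=\{|\mathbf X'\cap C_j|\ge s\},\qquad F_j=\{N_{j+v}\ge H'\}.$$

We have $P(E_j\mid\mathbf X)\le\min\{1,(N_j/H)^s\}\le(N_j/H)^r$. Hence $P(E_j)\lesssim H^{-r}$, and by Markov's inequality $P(F_j)\lesssim H'^{-r}$. On $\{N_j\ge H\}$,

$$P(E_j\mid\mathbf X)\ge\binom Hs H^{-s}(1-1/H)^{H-s}\ge s^{-s}\mathrm e^{-1}.$$

So it suffices to bound the average of $P(E_j\cap F_j)$.

Fix a group $G$ and let $U=\sum_{j\in G}\mathbf 1(E_j)$. Then

$$\sum_{j\in G}P(E_j\cap F_j)\le J\,P\Bigl(\bigcup_{j\in G}E_j\cap\bigcup_{j\in G}F_j\Bigr)+H\,P(U\ge J).\tag{A.2}$$

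For $j,j'\in G$ we have $|j-(j'+v)|\ge|v|$. Lemma A.1 therefore bounds the first probability on the right by $\bar\alpha(|v|)+O(H^{2-r}H'^{-r})$. This bound is trivial when $|v|<2$.

For the second probability, give the elements of $G$ independent uniform labels in $\{1,\dots,J\}$. If $U\ge J$, then with conditional probability at least $J!/J^J$ every label is carried by some $j$ for which $E_j$ occurs. For fixed labels, $J-1$ applications of Lemma A.1 bound the probability of that event by $(J-1)\bar\alpha(\Delta)+O(H^{(1-r)J})$. By (A.1),

$$P(U\ge J)\lesssim(H/V)^q+H^{-J}.$$

Sum (A.2) over the $O(V/H)$ groups and divide by $V$. ∎

### A.2. Proof of Proposition 3.3

**Step 1: truncation.** Choose $\tau$ such that

$$\frac1{2(1+\delta)}<\tau<\min\Bigl\{\frac12,\frac1{2\delta}\Bigr\},\qquad(2+q)\tau<q-\frac12.\tag{A.3}$$

This is possible because at $\tau=1/(2+2\delta)$ the last inequality reads $2\delta<(1+\delta)^2$. Put $H_*=V^\tau$.

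Below, $H$ and $H'$ run over the powers of two in $[1,H_*]$. For $a=(i,H)$, let

$$D_a=Y_i\mathbf 1(H\le N_i<2H),\qquad\xi_a=D_a-\mathrm ED_a.$$

Then $|\xi_a|\le4H$ and $\mathrm E|D_a|\lesssim H^{1-r}$. The variable $Y_i^*=\sum_HD_{(i,H)}$ differs from $Y_i$ only if $N_i>H_*$. Consequently,

$$V^{-1/2}\sum_i\mathrm E|Y_i-Y_i^*|\lesssim V^{1/2}H_*^{-1-\delta}\to0,\qquad R^d\max_i\|Y_i-Y_i^*\|_2\lesssim R^dH_*^{-\delta/2}\to0.\tag{A.4}$$

**Step 2: classification of pairs.** Put $\gamma=1/(4r)$ and fix $T\ge s$. The constants in $\lesssim$ do not depend on $T$. An ordered pair $a=(i,H)$, $b=(j,H')$ is called

- *remote* if $|i-j|^d>V^{1/2}$;
- *far* if it is not remote and $|i-j|^d>\max(T,HH')^{\delta+\gamma}$;
- *near* if it is neither remote nor far and $\max(H,H')\ge T$;
- *central* otherwise.

Central pairs have $|i-j|\le M_T:=T^{2(\delta+\gamma)/d}$. We claim that

$$e(T):=\limsup\frac1V\Bigl\{\sum_{\rm far}HH'\bar\alpha(|i-j|)+\sum_{\rm near}\mathrm E|\xi_a\xi_b|\Bigr\}\to0\quad\text{as }T\to\infty.\tag{A.5}$$

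By (A.1), the far pairs contribute at most a constant times

$$\sum_{H,H'}HH'\max(T,HH')^{-1-\gamma/\delta}.$$

This tends to zero as $T\to\infty$ by dominated convergence, even when the sum is over all powers of two.

For the near pairs we may assume by symmetry that $H'\le H$, so that $H\ge T$. Write $j=i+v$. For given $H$ and $H'$, the number of lags $v$ is $O(\min\{(HH')^{\delta+\gamma},V^{1/2}\})$. We have

$$\mathrm E|\xi_a\xi_b|\le\mathrm E|D_aD_b|+3\,\mathrm E|D_a|\,\mathrm E|D_b|.$$

The product of means contributes $O(\sum_{H\ge T}\sum_{H'\le H}(HH')^{-1+\gamma})$, which tends to zero.

It remains to sum $HH'\pi(v,H,H')$ over the near lags and levels, where

$$\pi(v,H,H')=\frac1V\sum_{i\in I}P(H\le N_i<2H,\ N_{i+v}\ge H')\le p_H:=\frac1V\sum_{i\in I}P(H\le N_i<2H).$$

Condition (iv) gives $\sum_HH^rp_H\lesssim1$.

If $H'\le H^{1/(2r)}$, we use $\pi\lesssim H^{-r}$. The sum over the lags is then at most a constant times $H^{-1+\gamma}H'^{\,r-1+\gamma}\le H^{-1/2+\gamma}$. Its sum over $H'\le H$ and $H\ge T$ tends to zero.

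If $H'>H^{1/(2r)}$, we use Lemma A.2 with $J=\lceil2r\rceil+1$. The lemma applies for large $V$, because $H_*V^{1/2}=o(V)$. It gives

$$\pi\lesssim\min\{p_H,\bar\alpha(|v|)/H\}+H^{1-r}H'^{-r}+H^{-J}+(H/V)^q.$$

We multiply by $HH'$ and treat the last three terms first.

- Summed over the lags, the second term gives $O(H^\gamma H'^{-1+\gamma})=O(H^{-(1-2\gamma)/(4r)})$.
- Summed over the lags, the third term gives $O(H^{2r-J})=O(H^{-1})$.
- Summed over lags and levels, the fourth term gives $O(H_*^{2+q}V^{1/2-q})$, which is $o(1)$ by (A.3).

The first two of these bounds have sums over $H'\le H$, $H\ge T$ that vanish as $T\to\infty$.

Since $\sum_{H'\le H}H'\le2H$, the remaining term contributes at most a constant times

$$\sum_{H\ge T}\sum_{v\in\mathbb L}\min\{H^2p_H,\ H\bar\alpha(|v|)\}.$$

Fix $\lambda>0$. Use the first entry of the minimum when $|v|^d\le\lambda H^\delta$ and the second otherwise. Up to a constant, the double sum is at most

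$$\sum_{H\ge T}H^2p_H(1+\lambda H^\delta)+\sum_{|v|^d>\lambda T^\delta}\bar\alpha(|v|)\sum_{H<(|v|^d/\lambda)^{1/\delta}}H\ \lesssim\ T^{-\delta}+\lambda+\lambda^{-1/\delta}\sum_{|v|^d>\lambda T^\delta}|v|^{d/\delta}\bar\alpha(|v|).$$

Let $T\to\infty$ and then $\lambda\to0$. By (A.1), this proves (A.5).

**Step 3: proof of (I).** Let $c_{ij}$ be the sum of $\mathrm E\xi_a\xi_b$ over the central pairs with sites $i$ and $j$. For large $V$ we have $M_T\le R$ and $R^d\le V^{1/2}$. By (2.1) and (A.4),

$$\limsup\frac1V\sum_{|i-j|\le R}|\operatorname{Cov}(Y_i,Y_j)-c_{ij}|\lesssim e(T).\tag{A.6}$$

The numbers $c_{ij}$ are bounded for fixed $T$, and they vanish when $|i-j|>M_T$. Together with (A.5), this proves (I).

**Step 4: proof of (II).** By (A.4) it suffices to consider $S=V^{-1/2}\sum_a\xi_a$. Its characteristic function $\phi$ satisfies

$$\phi'(t)=\mathrm iV^{-1/2}\sum_a\mathrm E[\xi_a\mathrm e^{\mathrm itS}].$$

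Fix $t_0>0$ and let $|t|\le t_0$. For each $a=(i,H)$, we remove the terms $V^{-1/2}\xi_b$ from the exponent in three stages and record the resulting changes in $\phi'(t)$.

First remove all $b$ for which $(a,b)$ is central. Such $b$ exist only if $H<T$, and their total is $O(V^{-1/2})$ for fixed $T$. By Taylor's formula, this stage contributes

$$-t\,\mathrm E[Q\mathrm e^{\mathrm itS}]+o(1),\qquad Q=\frac1V\sum_{\rm central}\xi_a\xi_b.$$

Each product in $Q$ is bounded and is determined by $\mathbf X$ on a set $C_i\cup C_j$ of measure at most two. By (2.1) and (A.1), $\operatorname{Var}Q=O(1/V)$ for fixed $T$. By (A.6), $\limsup|\mathrm EQ-\sigma^2|\lesssim e(T)$.

Next remove the $b$ for which $(a,b)$ is near. This contributes at most $t_0V^{-1}\sum_{\rm near}\mathrm E|\xi_a\xi_b|$ in absolute value.

Then remove the far indices $b=(j,H')$ one at a time, in order of increasing $|i-j|$. Each removal changes the exponential by at most $4t_0H'V^{-1/2}$. The change is determined by $\mathbf X$ on cubes $C_{j'}$ with $|i-j'|\ge|i-j|$. Since $\mathrm E\xi_a=0$, (2.1) bounds the total contribution by a constant times $t_0V^{-1}\sum_{\rm far}HH'\bar\alpha(|i-j|)$.

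Only remote indices now remain in the exponent. By (2.1), (A.1) and (A.3), the remaining terms total at most a constant times

$$V^{1/2}H_*\bar\alpha(V^{1/(2d)})\lesssim V^{\tau-1/(2\delta)}\to0.$$

We have shown that

$$\limsup\,\sup_{|t|\le t_0}|\phi'(t)+t\sigma^2\phi(t)|\lesssim t_0\,e(T).$$

The left side does not depend on $T$, so it is zero. Since $\sigma^2$ is bounded, the derivative of $\mathrm e^{t^2\sigma^2/2}\phi(t)$ tends to zero locally uniformly. As $\phi(0)=1$, this proves (II).

**Step 5: proof of (III).** The products $Y_iY_j$ are bounded in $L^{r/2}$. Replacing them by zero when $|Y_iY_j|>V^{1/4}$ therefore changes the average by $O(R^dV^{-\delta/8})$ in $L^1$. By (2.1), the truncated average has variance at most a constant times

$$V^{-1/2}R^{2d}\sum_{v\in\mathbb L}\bar\alpha(|v|-2R)\lesssim V^{-1/2}R^{3d}.$$

Both bounds tend to zero. ∎

### A.3. Proof of Theorem 3.1

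By (i), $|I_n|\sim2^d|W_n|$, and only $o(|W_n|)$ of the cubes $C_i$, $i\in I_n$, fail to lie in $W_n$. By (ii), $\|Y_{n,i}(\theta)\|\lesssim N_i$. Hence (3.1) gives $B_n=o(|W_n|)$.

**(a)** Let $\psi\ge0$ be a bounded Borel function, and let $O_n$ be either $W_n$ or $(W_n)_{\ominus2\varepsilon}$. In both cases $O_n$ increases and $|O_n|\sim|W_n|$. Put $\Psi_n=\sum_{u\in\mathbf X\cap O_n}\psi(u)$. Decompose $\Psi_n$ by means of the $\chi_i$ and apply the second inequality in (2.1), separating the lags at $|v|^d=|O_n|^{1/2}$. This gives

$$\operatorname{Var}(\Psi_n/|O_n|)\lesssim|O_n|^{-1/2}+\bar\alpha\bigl(|O_n|^{1/(2d)}\bigr)^{\delta/r}.\tag{A.7}$$

We now use the monotonicity argument of Etemadi [9]. Fix $\omega>1$. For each $j$, consider the first and the last $n$, if there are any, with $\omega^j\le|O_n|<\omega^{j+1}$. The hypothesis in (a) makes (A.7) summable along these indices. By the Borel–Cantelli lemma, $(\Psi_n-\mathrm E\Psi_n)/|O_n|\to0$ almost surely along them.

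Since $\Psi_n$ increases and $\rho$ is bounded, it follows that $\limsup_n|\Psi_n-\mathrm E\Psi_n|/|O_n|\lesssim\omega-1$ almost surely. Letting $\omega\downarrow1$ gives the strong law along the whole sequence. By linearity it extends to bounded $\psi$ of either sign.

Taking $\psi=1$ shows that $N(W_n\setminus(W_n)_{\ominus2\varepsilon})=o(|W_n|)$ almost surely. On $(W_n)_{\ominus2\varepsilon}$, the functions $h^{(n)}$ and $\operatorname{div}h^{(n)}$ agree with $k$ and $\operatorname{div}k$. Therefore, in both cases (A) and (B), almost surely

$$A_n-S_n=o(|W_n|),\qquad A_n\theta+b_n=B_n+o(|W_n|)=o(|W_n|).$$

Now (a) follows from (iii) and the identity $A_n(\widehat\theta_n-\theta)=-(A_n\theta+b_n)$.

**(b)** Let $U_n=A_n\theta+b_n-B_n$. Up to a constant factor, the variables $t^\top Y_{n,i}(\theta)$ form an array. Proposition 3.3 gives $\Gamma_n=O(|W_n|)$, and the asserted approximation with $-U_n$ in place of $Z_n$. In particular, $U_n=O_P(|W_n|^{1/2})$.

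Applied to the entries of $A_n$, the proposition gives $A_n-S_n=O_P(|W_n|^{1/2})$. By (iii), $A_n$ is invertible with probability tending to one, and $A_n^{-1}=O_P(|W_n|^{-1})$. When $A_n$ is invertible,

$$Z_n=-U_n+(A_n-S_n)A_n^{-1}(U_n+B_n).$$

Since $B_n=o(|W_n|)$, the last term is $o_P(|W_n|^{1/2})$. This proves the approximation for $Z_n$. Statement (3.2) follows by passing to subsequences along which $\Gamma_n/|W_n|$ converges.

**(c)** Fix $t\in\mathbb R^p$ and write $Y_i=t^\top Y_{n,i}(\theta)=\sum_{u\in\mathbf X}\psi_i(u)$, where $\psi_i$ is bounded and vanishes outside $C_i$. The matrices $\Gamma_n$ and $\Sigma_n$ are symmetric, so it suffices to prove

$$\lim_{M\to\infty}\limsup_n\,|I_n|^{-1}\sum_{i,j\in I_n,\ |i-j|>M}|\operatorname{Cov}(Y_i,Y_j)|=0.\tag{A.8}$$

Under the summability assumption in (c), this is immediate from (2.1).

Suppose instead that the pair correlation function is translation invariant. For $x\in\mathbb Z^d$, define a copy of $Y_i$ at site $i+x$ by

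$$Y_i^x=\sum_{u\in\mathbf X}\psi_i(u-x)\rho(u-x)/\rho(u).$$

Since $\rho$ is bounded above and away from zero, $|Y_i^x|\lesssim N_{i+x}$. For $|i-j|>1$,

$$\operatorname{Cov}(Y_i^x,Y_j^x)=\iint\psi_i(u)\rho(u)\psi_j(u')\rho(u')\{g(u-u')-1\}\,\mathrm du\,\mathrm du'=\operatorname{Cov}(Y_i,Y_j).$$

Form one array from $m_n$ such copies, placed on disjoint translates of $I_n$. Let $R$ be the diameter of $I_n$, and take $m_n$ so large that $\log R=o(\log m_n)$. Apply Proposition 3.3(I) to this array and keep only the pairs that belong to the same copy. This gives (A.8).

**(d)** In case (B) the variables $Y_{n,i}(\theta)$ are centred. Proposition 3.3(III) gives

$$\sum_{|i-j|\le R_n}Y_{n,i}(\theta)Y_{n,j}(\theta)^\top-\Gamma_n=o_P(|W_n|).$$

We have $\|Y_{n,i}(\widehat\theta_n)-Y_{n,i}(\theta)\|\lesssim N_i\|\widehat\theta_n-\theta\|$, and $\widehat\theta_n-\theta=O_P(|W_n|^{-1/2})$ by (b). Substituting $\widehat\theta_n$ for $\theta$ therefore changes the sum by

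$$O_P\Bigl(|W_n|^{-1/2}R_n^d\sum_{i\in I_n}N_i^2\Bigr)=o_P(|W_n|).$$

Finally, $A_n(\widehat\theta_n-\theta)=-U_n$ when $A_n$ is invertible. Slutsky's lemma completes the proof. ∎

## Appendix B: The cluster processes of Theorem 3.2

**Construction.** For $\ell\ge1$, let $\lambda_\ell\ge0$ and $H_\ell>0$, and put

$$L_\ell=2\pi\ell,\qquad\mu_\ell=H_\ell L_\ell^d,\qquad\kappa_\ell=\lambda_\ell/\mu_\ell.$$

Parents of type $\ell$ form a stationary Poisson process of intensity $\kappa_\ell$, independently for different types. A parent of type $\ell$ at $x$ produces a Poisson cluster with intensity function

$$H_\ell\{1+\cos(u_1-x_1)\}\,\mathbf 1\bigl(u\in x+[0,L_\ell)^d\bigr).$$

The mean size of this cluster is $\mu_\ell$. The union $\mathbf X$ of all clusters is a stationary Cox process of intensity $\rho=\sum_\ell\lambda_\ell$, which will be finite and positive.

*Moments.* The driving field at a point is a non-negative infinitely divisible variable. The $r$th moment of its Lévy measure is at most $2^r\sum_\ell\lambda_\ell H_\ell^{1+\delta}$. If

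$$\sum_\ell\lambda_\ell H_\ell^{1+\delta}<\infty,\tag{B.1}$$

the field therefore has a finite $r$th moment (Sato [16, Theorem 25.3]). By Hölder's inequality, (iv) holds and the product densities of orders up to $r$ are bounded.

*Mixing.* Let $c=\lceil2\pi\sqrt d\,\rceil$, so that a cluster of type $\ell$ has diameter at most $c\ell$. Let $\Lambda_1,\Lambda_2$ be at distance at least $m$, with $|\Lambda_1|\le2$. Delete the clusters that meet $\Lambda_1$ and whose type satisfies $c\ell\ge m$.

No remaining cluster meets both sets, so the two restrictions of the remaining process are independent. The probability that some cluster is deleted is at most $2\sum_{c\ell\ge m}\lambda_\ell$. Hence

$$\alpha(m)\le6\sum_{\ell:\,c\ell\ge m}\lambda_\ell.\tag{B.2}$$

*The estimator.* In model (3.3) we have $\widehat\theta_n=-b_n/A_n$. Since $\alpha(m)\to0$, the bound (A.7) shows that $A_n/|W_n|\to\rho/2$ in probability.

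Let $Y_{\ell,x}$ be the contribution to $b_n$ of a cluster of type $\ell$ with parent $x$. Call $x$ *interior* if its cube lies in $(W_n)_{\ominus2\varepsilon}$, where $\operatorname{div}h^{(n)}(u)=-\sin u_1$. For interior $x$, the law of $Y_{\ell,x}$ depends only on $\ell$ and on $x_1$ modulo $2\pi$, and

$$\mathrm EY_{\ell,x}=-\tfrac12\mu_\ell\sin x_1,\qquad\operatorname{Var}Y_{\ell,x}\le\mu_\ell.\tag{B.3}$$

**Proof of (a).** Take $\lambda_\ell=\{a(c\ell)-a(c\ell+c)\}/6$. Then (B.2) gives $\alpha\le a$. Put $y_\ell=\lambda_\ell\ell^\nu$. Summation by parts and the monotonicity of $a$ give $\sum_\ell y_\ell=\infty$. Let

$$t_\ell=1+y_1+\dots+y_\ell,\qquad H_\ell=\ell^{d/\delta}/t_\ell.$$

By the Abel–Dini theorem,

$$\sum_\ell\lambda_\ell H_\ell^{1+\delta}=\sum_\ell\frac{y_\ell}{t_\ell^{1+\delta}}<\infty,\qquad\sum_\ell\lambda_\ell\mu_\ell=(2\pi)^d\sum_\ell\frac{y_\ell}{t_\ell}=\infty.$$

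In particular (B.1) holds.

The characteristic function $\phi_n$ of $b_n/|W_n|^{1/2}$ satisfies

$$-\log|\phi_n(t)|=\sum_\ell\kappa_\ell\int\mathrm E\bigl[1-\cos(tY_{\ell,x}/|W_n|^{1/2})\bigr]\,\mathrm dx.$$

For fixed $\ell$, the interior parents fill a cube of volume asymptotic to $|W_n|$. By periodicity, Fatou's lemma and (B.3), the lower limit of the $\ell$th term is at least

$$\frac{t^2}2\,\kappa_\ell\,\frac{\mu_\ell^2}8=\frac{t^2\lambda_\ell\mu_\ell}{16}.$$

These numbers have an infinite sum, so $\phi_n(t)\to0$ for every $t\ne0$. For every $K>0$, Esseen's concentration inequality gives

$$P\bigl(|b_n|\le K|W_n|^{1/2}\bigr)\lesssim K\int_{-1/K}^{1/K}|\phi_n(t)|\,\mathrm dt\to0.$$

Together with $A_n/|W_n|\to\rho/2$, this proves (a).

**Proof of (b).** We use only a sparse sequence of types $\ell_1<\ell_2<\cdots$, and index the parameters by $j$. Put

$$\lambda_j=2^{-j}a(c\ell_j)/6,\qquad H_j=(2^{-j}/\lambda_j)^{1/(1+\delta)}.$$

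Then (B.1) holds, and $\alpha\le a$ by (B.2). The number $w_j=\lambda_j\mu_j$ is a constant multiple of $2^{-j}\{\ell_j^\nu a(c\ell_j)\}^{\delta/(1+\delta)}$.

By hypothesis and monotonicity, $\limsup_\ell\ell^\nu a(c\ell)=\infty$. We can therefore choose $\ell_j$ inductively so that

$$w_j\ge j\Bigl(1+\sum_{i<j}w_i\Bigr),\qquad\lambda_j\le2^{-j}\min_{i<j}\kappa_i.$$

Choose $n=n_j$ with $\kappa_j|W_n|\to1$. Then $\mu_j\to\infty$, $\mu_j^2\sim w_j|W_n|$ and $L_j^d/|W_n|\sim\lambda_j/H_j\to0$. We split $b_n$ according to type.

- The types $i>j$ have at most $|W_n|\sum_{i>j}\lambda_i\to0$ points in $W_n$ on average.
- The types $i<j$ give a centred contribution with variance $O(|W_n|\sum_{i<j}(\lambda_i+w_i))=o(\mu_j^2)$.
- With probability tending to one, all clusters of type $j$ that meet $W_n$ have interior parents. The number of interior parents is asymptotically Poisson with mean one.

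By (B.3), $b_{n_j}/\mu_j$ converges in law to $-\frac12\sum_{l=1}^{\Pi}\sin\Theta_l$. Here $\Pi$ is Poisson with mean one and the $\Theta_l$ are uniform on $[0,2\pi]$, all independent. Hence $|W_{n_j}|\widehat\theta_{n_j}/\mu_j$ has a non-degenerate limit law with an atom at zero. The convergence of types theorem excludes a standard normal limit under any affine normalization. ∎
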